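\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cX{{\mathcal X}}
\newcommand\fn{{\mathfrak n}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\lin{\operatorname{lin}}
\newcommand\ord{\operatorname{ord}}
\newcommand\mult{\operatorname{mult}}
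\newcommand\gr{\operatorname{gr}}
\newcommand\vol{\operatorname{vol}}
\newcommand\hvol{\widehat{\operatorname{vol}}}
\newcommand\dlog{\operatorname{dlog}}

\begin{document}

\title[Torus actions of bounded complexity]{On smooth varieties with torus action\\ of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth projective variety with a torus action degenerates smoothly to a small compactification of a sum of line bundles over a subvariety, the dimension of which is bounded in terms of the complexity and the Picard number. For smooth Fano varieties, we deduce a boundedness theorem that does not involve the dimension: for given complexity and Picard number, their Cox rings are bounded up to degeneration and adjoining free variables. In particular, the number of relations is bounded.
\end{abstract}

\maketitle

\section{Introduction}

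Our subject is the classification, in all dimensions at once, of smooth complex projective varieties with torus action. A \emph{$\TT$-variety} is a normal variety $X$ on which an algebraic torus $\TT$ acts effectively, and its \emph{complexity} is $c=\dim(X)-\dim(\TT)$. We fix $c$ and the Picard number $\rho$ and ask what smooth projective $\TT$-varieties look like when the dimension is large.

In the toric case $c=0$, Kleinschmidt~\cite{Kl} and Batyrev~\cite{Ba} gave the answer for $\rho=2$ and $\rho=3$. For every $\rho$, Choi and Park~\cite{CP} showed that the simplicial complexes underlying the fans arise from finitely many by wedge operations. Complexity one was treated by Liendo and S\"u\ss~\cite{LS} for $\rho=1$ and, for rational varieties, by Fahrner, Hausen and Nicolussi~\cite{FHN} for $\rho=2$. Hausen, Hische and Wrobel~\cite{HHW} classified the general arrangement varieties with $c=\rho=2$, and further classes with $\rho=2$ and Cox rings of prescribed shape are found in~\cite{HW,QW}. Without assumptions on the Cox ring, Ghirlanda and Hausen~\cite{GH} recently proved that for $\rho=1$, the variety is a projective space or has dimension at most $2c+2$.

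The lists of~\cite{FHN,HHW} share a pattern. The dimension grows only through \emph{free variables} of the Cox ring, that is, generators occurring in no relation. In the Fano case, moreover, only finitely many types of relations appear. Both observations are read off from the tables, and~\cite[Rem.~9.4]{HHW} asks whether Fano general arrangement varieties with $\rho=2$ behave alike in higher complexity. We show that, up to degeneration, the pattern holds for all smooth projective $\TT$-varieties, whatever $c$ and $\rho$ are.

An example shows why degenerations are needed. For $k\ge1$, consider
\begin{equation}\label{eq:example}
\frac{\CC[x_0,x_1,x_2,\,T_0,\ldots,T_k,\,y_0,y_1,y_2,\,z]}
{\langle x_0^2y_0+x_1^2y_1+x_2^2y_2+x_0x_1\,zT_1\cdots T_k\rangle},
\end{equation}
where the $x_i$, the $T_i$, the $y_i$ and $z$ have the degrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(0,-k,1)$, respectively. This is the Cox ring of a smooth Fano variety of dimension $k+4$ with $c=2$ and $\rho=3$. It is not a polynomial ring over any ring of dimension less than $k$; see Example~\ref{ex:needed}. So the pattern fails. However, if the coefficient of the last monomial tends to zero, then the variety stays smooth, while $z$ and all $T_i$ become free. Our first result says that this is what happens in general. Set
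$$
b(c,\rho)\ :=\ (3\rho+4)c+\rho^2 .
$$

\begin{theorem}\label{thm:core}
Let $X$ be a smooth projective $\TT$-variety of complexity $c$ and Picard number $\rho$. Then there are smooth invariant prime divisors $D_1,\ldots,D_m$ with simple normal crossings, where $m\ge0$, such that $X_0:=D_1\cap\ldots\cap D_m$ is irreducible of dimension at most $b(c,\rho)$ and the following holds.
\begin{enumerate}
\item The restriction $\Pic(X)\to\Pic(X_0)$ is an isomorphism.
\item There is a smooth projective family $\cX\to\CC$ of $\TT$-varieties, trivial with fiber $X$ over $\CC^*$, whose zero fiber $X'$ contains the normal bundle of $X_0\subseteq X$ as an open subset with complement of codimension at least two. In particular, if $\Pic(X)$ is finitely generated, then the Cox rings satisfy
$$
\cR(X')\ =\ \cR(X_0)[S_1,\ldots,S_m],\qquad \deg(S_j)=[D_j].
$$
\item Under $\Pic(X)=\Pic(X_0)=\Pic(X')$, ample classes of $X$ are ample on $X'$. If $X$ is Fano, then so is $X'$.
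\item Either $X'\cong X$, or $X'$ has a torus action of complexity less than $c$.
\end{enumerate}
\end{theorem}

We call $X_0$ a \emph{core} of $X$. Note that $X$ need be neither rational nor a Mori dream space. The quadrics of dimension $2c+2$ show that the bound has to grow linearly in~$c$. We have not optimized the constants, and for $\rho=1$ the bound of~\cite{GH} is better.

By Koll\'ar, Miyaoka and Mori~\cite{KMM}, the smooth Fano varieties of a given dimension are bounded. Our second result is a counterpart in which the dimension is arbitrary.

\begin{theorem}\label{thm:fano}
Fix $c$ and $\rho$. There is a family of affine varieties, of finite type over $\CC$, with the following property. For every smooth Fano $\TT$-variety $X$ of complexity $c$ and Picard number $\rho$, the Cox ring of $X$ turns, by passing twice to an associated graded ring, into a polynomial ring
$$
B[S_1,\ldots,S_m],
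$$
where $\Spec B$ is a member of the family. In particular, there is a constant $g=g(c,\rho)$ such that for each such $X$ we have a homogeneous presentation
$$
\cR(X)\ =\ \CC[T_1,\ldots,T_r]/\langle f_1,\ldots,f_s\rangle,
\qquad r\le\dim(X)+g,\qquad s\le g .
$$
\end{theorem}

In the language of~\cite{HHW}, each such $X$ is an explicit variety given by a bounded number of equations in its ambient toric variety. The degrees of these equations are not bounded, as~\eqref{eq:example} shows. Our proof does not give an explicit value for $g$.

Finally, we return to the question of~\cite{HHW}. To \emph{duplicate a free weight} means to adjoin to the Cox ring a new variable having the degree of one of its free variables, while keeping an ample class; see~\cite[Sec.~5]{FHN}. Up to a smooth degeneration, the question has a positive answer, and no arrangement hypothesis is needed.

\begin{theorem}\label{thm:dupl}
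Every non-toric smooth Fano $\TT$-variety of complexity $c$ and Picard number two degenerates smoothly to a Fano variety that is obtained from a smooth projective variety of dimension at most $20c+10$ by repeatedly duplicating a single free weight.
\end{theorem}

Let us outline the proofs. At the source of a general one-parameter subgroup, all but boundedly many weights are in general position, and these weights define invariant divisors. Weights in general position were used in a related way for GKM graphs in~\cite{GS}. The main step, Proposition~\ref{prop:key}, is that the lowest point at which our divisors fail to be transversal is a fixed point of index one; such points form at most $\rho$ components. In Section~\ref{sec:degen}, we glue $X'$ from normal bundles. In Section~\ref{sec:vol}, the ample anticanonical class of $X'$ yields a lower bound for the normalized volume of $\Spec\cR(X_0)$, although the cores $X_0$ need be neither Fano nor bounded. The boundedness theorem of Xu and Zhuang~\cite{XZ} then applies, and Section~\ref{sec:fano} concludes.

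\tableofcontents

\section{Background on torus actions on smooth varieties}\label{sec:background}

We collect the facts on fixed points used later; for Cox rings we refer to~\cite{ADHL}. Varieties are irreducible and defined over $\CC$. The Picard number is the rank of the N\'eron--Severi group. An open subset is \emph{big} if its complement has codimension at least two.

Let $X$ be a smooth complete $\TT$-variety of dimension $n$ and complexity $c$, and let $M$ be the character lattice of $\TT$. At a fixed point $q$, there are homogeneous local coordinates. Their degrees $\gamma_1,\ldots,\gamma_n\in M$ are the \emph{weights at $q$}. They depend only on the component of $X^\TT$ through $q$, and they generate $M_\QQ$. Hence, the linear relations among them form a vector space of dimension $c$.

Fix a one-parameter subgroup $\lambda$ of $\TT$ pairing non-trivially with all nonzero weights at all fixed points. Then $\lambda$ and $\TT$ have the same fixed points. The \emph{index} of $q$, or of its component, is the number of $i$ with $\langle\lambda,\gamma_i\rangle<0$.

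\begin{remark}\label{rem:BB}
See~\cite{BB,CS}. The variety $X$ is the disjoint union of the smooth locally closed sets
$$
X^+(F)\ =\ \{x\in X;\ \lim_{t\to0}\lambda(t)\cdot x\in F\},
$$
where $F$ runs through the components of $X^\TT$. The codimension of $X^+(F)$ is the index of $F$, and locally over $F$, the set $X^+(F)$ is the product of $F$ with a $\TT$-module. Likewise, the set $X^-(q)$ of points converging to $q\in X^\TT$ for $t\to\infty$ is a $\TT$-module whose dimension is the index of $q$. Exactly one component $F_0$, the \emph{source}, has index zero. If $X$ is projective, then the closures of the $X^+(F)$ with $F$ of index one have linearly independent classes in $H^2(X,\QQ)$. Thus, there are at most $\rho$ components of index one.
\end{remark}

\begin{remark}\label{rem:height}
Let $X$ be projective. The $\lambda$-weights of a linearized ample line bundle give a locally constant \emph{height} on $X^\TT$ such that, for non-fixed $x$, the limit of $\lambda(t)\cdot x$ for $t\to0$ is strictly lower than that for $t\to\infty$. Looking at $X^-(q)$, we see that each fixed point $q\notin F_0$ is joined to a lower one by the closure of a one-dimensional $\TT$-orbit. This has two consequences.

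First, the union of all orbits of dimension at most one is connected. The same follows for every complete $\TT$-variety, because it is equivariantly dominated by a smooth projective one~\cite{Su}.

Second, for an invariant divisor $D$, let $\omega_D(q)\in M$ be the degree of a homogeneous local equation of $D$ at $q\in X^\TT$. It is locally constant in $q$ and vanishes for $q\notin D$. Its change along an invariant curve depends only on the degree of $D$ on that curve. So, fixing $p\in F_0$, we have linear maps
$$
\nu_q\colon N^1(X)_\QQ\to M_\QQ
\qquad\text{with}\qquad
\omega_D(q)\ =\ \omega_D(p)+\nu_q[D].
$$
\end{remark}

We call $i$ \emph{decomposable at $q$} if $\gamma_i$ is a, possibly empty, linear combination of weights $\gamma_l$ at $q$ with $\langle\lambda,\gamma_l\rangle<\langle\lambda,\gamma_i\rangle$.

\begin{lemma}\label{lem:decomp}
At most $c$ of the indices $1,\ldots,n$ are decomposable at $q$.
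\end{lemma}

\begin{proof}
Order the weights by their values on $\lambda$. Then the relations belonging to the decomposable indices form a triangular system, so they are linearly independent.
\end{proof}

We say that a $\CC^*$-action on a smooth variety has the \emph{boundary divisor} $E$ if it fixes the prime divisor $E$ pointwise and has weight one on its normal bundle.

\begin{lemma}\label{lem:boundary}
Let $\mu_1,\ldots,\mu_k$ be commuting $\CC^*$-actions on a smooth variety with pairwise distinct boundary divisors $E_1,\ldots,E_k$. Then these have simple normal crossings, and $F:=E_1\cap\ldots\cap E_k$ is empty or irreducible. In the latter case, there is a unique open embedding of the normal bundle of $F$ into the variety which is equivariant for $\mu:=\mu_1\cdots\mu_k$ and induces the identity on $F$ and its normal bundle. The image is the attracting set of $F$ under $\mu$.
\end{lemma}

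\begin{proof}
Linearizing the actions at a point of $F$ turns the $E_i$ into distinct coordinate hyperplanes; the same applies to any subfamily. So each component of $F$ is a fixed component of $\mu$ with all normal weights equal to one. Its attracting set is open, and thus there is only one component. By~\cite{BB}, the attracting set is locally trivial over $F$ with a scalar action on the fibers. Equivariant maps between such fibers are linear, which gives the remaining assertions.
\end{proof}

\section{Construction of the core}\label{sec:core}

In this section we find the divisors of Theorem~\ref{thm:core}. Let $X$ be a smooth projective $\TT$-variety of dimension $n>0$, complexity $c$ and Picard number $\rho$. Fix $\lambda$ and $p\in F_0$ as before, and let $\alpha_1,\ldots,\alpha_n$ be the weights at $p$.

\begin{definition}
A set $J\subseteq\{1,\ldots,n\}$ is \emph{admissible} if none of its elements is decomposable at $p$, and any $2\rho+3$ or fewer of the $\alpha_j$, $j\in J$, are linearly independent modulo
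$$
V\ :=\ \lin(\alpha_i;\ i\notin J)\ \subseteq\ M_\QQ .
$$
A subset $K\subseteq J$ is \emph{small} if $|K|\le2\rho+1$.
\end{definition}

\begin{construction}\label{constr:strata}
Let $J$ be admissible. Locally over $F_0$, the open set $U:=X^+(F_0)$ has fiber coordinates $x_i$ of degree $\alpha_i$, one for each nonzero weight. For $j\in J$, the only monomial of degree $\alpha_j$ in these is $x_j$. So the sets $V(x_j)$ glue to a smooth invariant prime divisor of $U$. Let $D_j\subseteq X$ be its closure; it does not depend on $J$. We abbreviate $\omega_j:=\omega_{D_j}$ and have
\begin{equation}\label{eq:omega}
\omega_j(q)\ =\ \alpha_j+\nu_q[D_j],\qquad q\in X^\TT .
\end{equation}

For small $K$, let $\TT_K\subseteq\TT$ be the largest subtorus on which all $\alpha_i$ with $i\notin J\setminus K$ are trivial. Let $X_K$ be the component of its fixed point set containing $F_0$. This is a smooth invariant subvariety. By admissibility, the $\alpha_j$ with $j\in J\setminus K$ restrict to pairwise linearly independent nonzero characters of $\TT_K$. Hence,
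$$
X_K\cap U\ =\ V(x_j;\ j\in J\setminus K),
$$
and the conormal bundle of $X_K$ is a direct sum of line bundles $\mathcal C_j^K$, $j\in J\setminus K$, where $\mathcal C_j^K$ has the $\TT_K$-degree $\alpha_j$.

For $k\in K$, the torus $\TT_{K\setminus k}$ acts non-trivially on $X_K$ and fixes the divisor $X_{K\setminus k}$ pointwise. Dividing by the kernel gives a $\CC^*$-action $\mu_k$ on $X_K$ with boundary divisor $X_{K\setminus k}$. By Lemma~\ref{lem:boundary}, for $K'\subseteq K$, the subvariety $X_{K'}\subseteq X_K$ is the transversal intersection of the $X_{K\setminus k}$ with $k\in K\setminus K'$.
\end{construction}

The $X_K$ are smooth everywhere, whereas we control the $D_j$ only on $U$. The following divisors measure the difference.

\begin{construction}\label{constr:defect}
Let $J$ be admissible, $K\subseteq J$ small and $j\in J$. We define the \emph{defect} $Z_j^K$, an effective invariant divisor on $X_K$ disjoint from $F_0$. For $j\in K$, it is given by
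$$
D_j|_{X_K}\ =\ X_{K\setminus j}+Z_j^K .
$$
For $j\notin K$, we have $X_K\subseteq D_j$. Differentiating local equations of $D_j$ gives a $\TT_K$-equivariant map from $\cO(-D_j)|_{X_K}$ to the conormal bundle of $X_K$. It takes values in $\mathcal C_j^K$, and $Z_j^K$ is its zero divisor. For $K'\subseteq K$, we have
\begin{equation}\label{eq:restrict}
Z_j^K|_{X_{K'}}\ =\ Z_j^{K'} .
\end{equation}
For $j\notin K$, this holds because $\mathcal C_j^K$ restricts to $\mathcal C_j^{K'}$, and for $j\in K'$, because $X_{K\setminus j}$ restricts to $X_{K'\setminus j}$. For $j\in K\setminus K'$, let $y$ and $z$ be local equations of $X_{K\setminus j}$ and $Z_j^K$ on $X_K$. Then $d(yz)=z\,dy$ along $X_{K'}$, and $dy$ corresponds to a generator of $\mathcal C_j^{K'}$.
\end{construction}

\begin{proposition}\label{prop:key}
Let $J$ be admissible and suppose that some defect is nonzero. Then there is a component $F\subseteq X^\TT$ of index one such that
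$$
J_F\ :=\ \{j\in J;\ D_j\text{ has a singular point on }F\}
$$
is non-empty and has at most $c$ elements.
\end{proposition}

\begin{proof}
Set $Z^K:=\sum_jZ_j^K$. Among all fixed points lying on $Z^K$ for some small $K$, let $q$ be one of minimal height. Let $F$ be its component.

\emph{Step 1.} Let $K$ be any small set with $q\in Z^K$. Each point of $X_K^-(q)$ other than $q$ converges for $t\to0$ to a lower fixed point. Hence, the Cartier divisor $Z^K$ meets $X_K^-(q)$ only in $q$. As $q\notin F_0$, we conclude that $X_K^-(q)$ is a line. In other words, $q$ has index one in $X_K$. Let $\beta$ be its weight with $\langle\lambda,\beta\rangle<0$. A homogeneous local equation of $Z_j^K$ at $q$ does not vanish identically on the line. So its degree is $e_j\beta$ with an integer $e_j\ge0$, and $e_j>0$ holds precisely if $q\in Z_j^K$. The same reasoning applies to every point of $F\cap Z^K$, and the degree is constant along $F$. Thus, $e_j=0$ even implies $F\cap Z_j^K=\emptyset$.

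\emph{Step 2.} From now on, let $K$ be minimal with $q\in Z^K$. By~\eqref{eq:restrict}, we have $q\notin X_{K\setminus k}$ for all $k\in K$. So $D_k|_{X_K}$ equals $Z_k^K$ near $q$, and~\eqref{eq:omega} gives
$$
\alpha_k+\nu_q[D_k]\ =\ \omega_k(q)\ =\ e_k\beta,\qquad k\in K.
$$
The linearly independent vectors $\alpha_k$, $k\in K$, therefore lie in $\QQ\beta+\operatorname{im}(\nu_q)$, which shows $|K|\le\rho+1$. Consequently, $K\cup j$ is small for every $j\in J$. By~\eqref{eq:restrict} and Step~1, the point $q$ has index one in every $X_{K\cup j}$. The normal space of $X_K$ in $X$ at $q$ is the direct sum of its normal lines in the $X_{K\cup j}$. Hence, $q$ has index one in $X$.

\emph{Step 3.} No $D_j$ contains the divisor $X^+(F)$, because the latter misses $U$. Expanding a local equation of $D_j$ on $X^+(F)$, we see that $\omega_j(q)$ is a sum of weights at $q$ which are non-negative on $\lambda$. For $k\in K$, this forces $e_k=0$. For $j\notin K$, let $\gamma_j$ be the weight at $q$ belonging to $\mathcal C_j^K$. By the definition of the defect,
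$$
\gamma_j\ =\ \omega_j(q)-e_j\beta .
$$
If $e_j>0$, then $\beta$ and all summands of $\omega_j(q)$ have a smaller value on $\lambda$ than $\gamma_j$. By Lemma~\ref{lem:decomp}, this happens for at most $c$ indices $j$. It happens for at least one, as $q\in Z^K$. If $e_j>0$, then the differential of a local equation of $D_j$ vanishes at $q$, so $j\in J_F$. If $e_j=0$, then $Z_j^K$ misses $F$, so $j\notin J_F$.
\end{proof}

\begin{proposition}\label{prop:choice}
There is an admissible $J$ with $n-|J|\le b(c,\rho)$ such that all defects vanish and each $D_j$, $j\in J$, contains all components of $X^\TT$ of index one.
\end{proposition}

\begin{proof}
Start with the set $J$ of all indices not decomposable at $p$. It omits at most $c$ indices. Perform the following operations as long as possible.

(a) If $J$ is not admissible, remove at most $2\rho+3$ indices whose weights are linearly dependent modulo $V$. This increases the dimension of the space of relations among the $\alpha_i$, $i\notin J$. That dimension never decreases and is at most $c$. So (a) occurs at most $c$ times.

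(b) If $J$ is admissible and a component $F$ of index one is not contained in all $D_j$, remove the $j$ with $F\not\subseteq D_j$. For these $j$ and $q\in F$, we have $\omega_j(q)=0$ and hence $\alpha_j\in\operatorname{im}(\nu_q)$. So at most $\rho$ indices are removed.

(c) If $J$ is admissible and a defect is nonzero, remove the set $J_F$ of Proposition~\ref{prop:key}, which has at most $c$ elements.

The divisors $D_j$ do not change during the process. Thus, each of (b) and (c) occurs at most once for each of the at most $\rho$ components of index one. In total, we omit at most $c+c(2\rho+3)+\rho^2+\rho c=b(c,\rho)$ indices.
\end{proof}

From now on, $J$ is as in Proposition~\ref{prop:choice}. We set $X_0:=X_\emptyset$ and renumber so that $J=\{1,\ldots,m\}$. Then $\dim(X_0)=n-m\le b(c,\rho)$.

\begin{proposition}\label{prop:snc}
The divisors $D_1,\ldots,D_m$ are smooth and have simple normal crossings. For small $K$, we have $X_K=\bigcap_{j\notin K}D_j$. Every component of $X^\TT$ lies in some $X_K$ with $|K|\le\rho$, and those of index at most one lie in $X_0$.
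\end{proposition}

\begin{proof}
Let $K$ be small. Since the defects vanish, the $D_j$ are smooth with simple normal crossings along $X_K$, the variety $X_K$ is a connected component of $\bigcap_{j\notin K}D_j$, and $D_k\cap X_K=X_{K\setminus k}$ holds for $k\in K$. For $q\in X^\TT$, set $K(q):=\{j;\ q\notin D_j\}$. By~\eqref{eq:omega}, this set has at most $\rho$ elements. If $q\in X_K$ for some small $K$, then $K(q)\subseteq K$ and $q\in X_{K(q)}$.

We show by induction on the height that every fixed point $q'$ lies in some $X_K$. This is clear for $q'\in F_0$. Otherwise, let $C$ be the closure of a one-dimensional orbit joining $q'$ to a lower fixed point $q$. The degrees of the homogeneous rational functions on $C$ span a line $\QQ\beta$. If $C\not\subseteq D_j$, then $\omega_j(q)\in\QQ\beta$. By~\eqref{eq:omega}, the set $K$ of these $j$ has at most $\rho+1$ elements. It contains $K(q)$, so $q\in X_K$. As $C$ is connected and lies in $\bigcap_{j\notin K}D_j$, we obtain $q'\in C\subseteq X_K$.

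Thus, $q\in X_{K(q)}$ holds for all fixed points. The assertions follow, because every non-empty closed invariant subset of $X$ contains a fixed point.
\end{proof}

\section{Degeneration to the normal bundle}\label{sec:degen}

We prove Theorem~\ref{thm:core}. First we construct $X'$ as an abstract variety. Then we identify it as a degeneration of $X$ by comparing Hilbert polynomials.

\begin{construction}\label{constr:glue}
For small $K$, let $N_K$ be the total space of the normal bundle of $X_K$ in $X$, that is, of
$$
\bigoplus_{j\notin K}\cO(D_j)|_{X_K}.
$$
For $j\notin K$, let $\mu_j$ act by scaling the $j$-th summand. For $k\in K$, lift the action $\mu_k$ on $X_K$ to each summand in such a way that it is trivial over $X_{K\setminus k}$. Lifts of commuting torus actions to a line bundle over a complete variety commute. So we obtain an action of $G:=(\CC^*)^m$ on $N_K$ commuting with $\TT$. Each $\mu_j$ has a boundary divisor $D_j'\subseteq N_K$.

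For $K'\subseteq K$, the intersection of the $D_j'$ with $j\notin K'$ is $X_{K'}$, and its normal bundle in $N_K$ is $N_{K'}$. Lemma~\ref{lem:boundary} provides open embeddings $N_{K'}\subseteq N_K$. By uniqueness, they are $(G\times\TT)$-equivariant and compatible with each other. Moreover,
\begin{equation}\label{eq:cover}
N_K\ =\ \bigcup_{K'\subseteq K,\ |K'|\le\rho}N_{K'} .
\end{equation}
Indeed, a non-empty closed $(G\times\TT)$-invariant subset of $N_K$ meets the zero section. So it contains a point $q\in X_K^\TT$, and $q$ lies in $X_{K(q)}$.

Glue any two $N_K$, $N_{K'}$ with $|K|,|K'|\le\rho$ along their intersection in $N_{K\cup K'}$. This intersection is the largest open set on which the identity of $N_\emptyset$ extends to an isomorphism, so the cocycle condition holds. The result $X'$ is separated, because any two charts form an open subset of $N_{K\cup K'}$. Thus, $X'$ is a smooth variety with a $(G\times\TT)$-action. By~\eqref{eq:cover}, it contains $N_K$ as an open subset for every small $K$.
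\end{construction}

\begin{proposition}\label{prop:Xprime}
The variety $X'$ is projective and $N_\emptyset\subseteq X'$ is big. In particular, $\Pic(X')=\Pic(X_0)$. For a line bundle $L$ on $X$, let $L'$ be the line bundle on $X'$ with the same restriction to $X_0$. Then $\chi(X',L')=\chi(X,L)$, and if $L$ is ample, so is $L'$.
\end{proposition}

\begin{proof}
Let $x\in N_K$, where $|K|\le\rho$. The torus $\TT_K$ acts on the summands of $N_K$ by pairwise linearly independent nonzero characters. So, if $x$ is $\TT$-fixed, then $x\in X_K$. If $\TT\cdot x$ is a curve, then $x$ lies in a single summand and thus in $X_K$ or some $X_{K\cup j}$. Hence, the union of the $\TT$-orbits of dimension at most one in $X'$ is complete. Take a normal equivariant completion of $X'$, see~\cite{Su}. By the connectedness statement of Remark~\ref{rem:height}, all its fixed points lie in $X'$. So its boundary is empty and $X'$ is complete.

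We also see that $X$ and $X'$ have the same fixed components: in both cases they are those of the $X_K$ with $|K|\le\rho$, identified inside the $X_{K\cup K'}$. For such a component $F\subseteq X_K$, the normal bundles in $X$ and in $X'$ are both equivariant extensions of $N_K|_F$ by the normal bundle of $F$ in $X_K$. In particular, the indices agree. By Remark~\ref{rem:BB}, every $\TT$-invariant prime divisor of $X'$ meets a fixed component of index at most one, and thus meets $X_0$. So $N_\emptyset\subseteq X'$ is big.

The restriction of $L'$ to $N_K$ is the pullback of $L|_{X_K}$, since the two agree on $X_0$. Choose $\TT$-linearizations of $L$ and $L'$ that agree at $p$. Then they agree on all $X_K$. The holomorphic Lefschetz formula~\cite{AS} expresses the equivariant Euler characteristic in terms of the fixed components, the equivariant $K$-classes of their normal bundles and the restrictions of the line bundle. Therefore $\chi(X',L')=\chi(X,L)$.

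Let $L$ be ample and $s$ a nonzero section of a positive power of $L|_{X_K}$. Its pullback to $N_K$ has an affine non-vanishing locus $W$, and it extends to a section $s'$ on $X'$. The set $W$ is big in $X'_{s'}$. Since the complement of an affine open set is of pure codimension one, we get $X'_{s'}=W$. These affine sets cover $X'$, so $L'$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The divisors $D_j$ and $X_0$ are provided by Proposition~\ref{prop:snc}. Since $N_\emptyset\subseteq X'$ is big, every line bundle $L$ on $X$ satisfies
\begin{equation}\label{eq:sections}
H^0(X',L')\ =\ \bigoplus_{a\in\ZZ_{\ge0}^m}H^0\bigl(X_0,\,L(-a_1D_1-\ldots-a_mD_m)\bigr).
\end{equation}
Filter $H^0(X,L)$ by the order of vanishing along $X_0$. Taking leading terms gives injections, compatible with products,
\begin{equation}\label{eq:gr}
\gr H^0(X,L)\ \to\ H^0(X',L').
\end{equation}
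Let $L$ be a high power of an ample bundle. By Proposition~\ref{prop:Xprime} and Serre vanishing, the map~\eqref{eq:gr} is bijective for all $L^k$, $k\ge0$. So the associated graded ring of the section ring of $L$ is the section ring of $L'$. In particular, the Rees algebra of the filtration is finitely generated and flat over $\CC[t]$. Its Proj is a flat projective family $\cX\to\CC$ with a fiberwise $\TT$-action, equal to $X\times\CC^*$ over $\CC^*$ and with zero fiber $X'$. It is smooth, as all fibers are. The formula for the Cox ring follows from~\eqref{eq:sections} and~(i).

To prove~(i), note that the Rees algebra maps onto $A[t]$, where $A$ is the quotient of the section ring by the ideal of $X_0$. Thus, $X_0\times\CC\subseteq\cX$. For $i\le2$, the restriction $H^i(\cX_t,\ZZ)\to H^i(X_0,\ZZ)$ is bijective for $t=0$, since $N_\emptyset$ is big. By Ehresmann's theorem, it is so for all $t$. Being a morphism of Hodge structures, it induces an isomorphism on $H^i(\cO)$, and the exponential sequence gives~(i).

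The canonical bundles of $X$ and $X'$ agree on $X_0$ by adjunction. So~(iii) follows from Proposition~\ref{prop:Xprime}. For~(iv), the general $(G\times\TT)$-orbit in $N_\emptyset$ has dimension $m+\dim(V)\ge n-c$. If equality holds, then $\alpha_1,\ldots,\alpha_m$ form a basis of $M_\QQ/V$. Then some one-parameter subgroup of $\TT$ fixes $X_0$ and has all normal weights equal and positive. Its weight decomposition splits our filtration, and thus $X'\cong X$.
\end{proof}

\begin{remark}\label{rem:strata}
For any $K\subseteq J$, set $X'_K:=\bigcap_{j\notin K}D_j'\subseteq X'$. By Lemma~\ref{lem:boundary}, this is a smooth variety of dimension $\dim(X_0)+|K|$, and its attracting set under $\prod_{j\notin K}\mu_j$ is a vector bundle over it. The part of this bundle over $X'_K\setminus N_\emptyset$ misses $N_\emptyset$. So $N_\emptyset\cap X'_K$ is big in $X'_K$. Hence $\Pic(X'_K)=\Pic(X_0)$ and, if this group is finitely generated,
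$$
\cR(X'_K)\ =\ \cR(X_0)[S_k;\ k\in K].
$$
Moreover, every $G$-fixed point of $X'$ lies in some $X'_K$ with $|K|\le\rho$.
\end{remark}

\section{Volumes of total coordinate spaces}\label{sec:vol}

The aim of this section is Theorem~\ref{thm:vol}, a lower bound for the normalized volume of $\Spec\cR(X_0)$ in the Fano case. We begin with the necessary background.

For a divisorial valuation $v=a\cdot\ord_E$ of a function field and a nonzero top differential form $\eta$, set $A_v(\eta):=a(1+\ord_E\eta)$. Then $A_v(f\eta)=v(f)+A_v(\eta)$, and $A_v$ is non-negative on wedge products of forms $\dlog f$. If $v$ restricts non-trivially to a subfield, then the restriction $v'$ is divisorial. For a top form $\eta'$ of the subfield and a transcendence basis $z_1,\ldots,z_k$ over it, we have
\begin{equation}\label{eq:subfield}
A_{v'}(\eta')\ \le\ A_v(\eta'\wedge\dlog z_1\wedge\ldots\wedge\dlog z_k).
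\end{equation}
Indeed, $\eta'$ is $f$ times a wedge product of logarithmic forms, where $v'(f)=A_{v'}(\eta')$.

Let $W$ be an affine variety of dimension $d$ with canonical singularities whose canonical sheaf is generated by a form $\Omega$, and let $o\in W$. The log discrepancy of $v$ is $A(v)=A_v(\Omega)$. For $v$ centered at $o$, let $\vol(v)$ be the limit of $d!\,k^{-d}$ times the codimension of $\{f;\ v(f)\ge k\}$ in $\cO(W)$. Li's \emph{normalized volume}~\cite{Li} is
$$
\hvol(o,W)\ =\ \inf_v A(v)^d\vol(v).
$$
By~\cite{LX}, it suffices to let $v$ run through the divisorial valuations centered at $o$. We will use the following known results.

\begin{theorem}\label{thm:XZ}
Fix $d$ and $\varepsilon>0$, and let $o\in W$ be as above with $\hvol(o,W)\ge\varepsilon$.
\begin{enumerate}
\item The infimum is attained by a real valuation $v$, unique up to scaling, and $\Spec\gr_v\cO(W)$ belongs to a family of finite type depending only on $d,\varepsilon$; see~\cite{XZ0} and~\cite[Thm.~1.1]{XZ}.
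\item There are $\delta>0$ and $N\in\ZZ_{>0}$, depending only on $d,\varepsilon$, and a projective birational morphism $W'\to W$, an isomorphism outside $o$, whose fiber over $o$ is a prime divisor $E$ such that $(W',E)$ is $\delta$-plt and $-NE$ is Cartier and ample; see~\cite[Thm.~1.3]{XZ}, \cite[Thm.~4.1]{Zh} and~\cite[Sec.~2.3]{HLM}.
\end{enumerate}
\end{theorem}

We estimate volumes by means of the \emph{Nash ideal} $\fn_W\subseteq\cO(W)$. It is generated by the quotients $df_1\wedge\ldots\wedge df_d/\Omega$, where $f_i\in\cO(W)$.

\begin{lemma}\label{lem:nash}
Let $v$ be a divisorial valuation centered at $o$ with $A(v)+v(\fn_W)\le aA(v)$.
\begin{enumerate}
\item We have $A(v)^d\vol(v)\ge(d/a)^d$.
\item For every effective Weil divisor $P$ on $W$, there is a nonzero $h\in\cO(W)$ with $\operatorname{div}(h)\ge P$ and $v(h)\le a\,\mult_o(P)\,A(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
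Embed $W$ into an affine space with $o$ as the origin, and let $f\colon W\to\CC^d$ be a general linear projection. It is finite, and by the Cauchy--Binet formula, $v$ takes the value $v(\fn_W)$ on $df_1\wedge\ldots\wedge df_d/\Omega$. By~\eqref{eq:subfield}, the valuation $v'$ induced on $\CC^d$ satisfies $A(v')\le aA(v)$. Clearly $\vol(v)\ge\vol(v')$, and $A(v')^d\vol(v')\ge d^d$ holds by~\cite{dFEM}. This gives~(i).

For~(ii), let $h$ be an equation of $f_*P$. As $f$ is general, $f^{-1}(0)$ meets $P$ at most in $o$, and $\ord_0(h)=\mult_o(P)$. At a smooth point, the log canonical threshold of $h$ is at least $1/\ord_0(h)$. So $v'(h)\le A(v')\ord_0(h)$.
\end{proof}

For the rest of the section, $X$ is Fano and $Y:=X'$ is the Fano variety of Theorem~\ref{thm:core}. We write $Y_K:=X_K'$ and
$$
\Gamma:=\Pic(Y)\cong\ZZ^\rho,\qquad R:=\cR(X_0),\qquad w_j:=\deg(S_j),\qquad \kappa:=[-K_Y].
$$
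We call a number \emph{bounded} if it has an upper bound depending only on $c$ and $\rho$.

By~\cite{BCHM} and~\cite[Thm.~1.1]{GOST}, a smooth projective variety is of Fano type if and only if its Cox ring is finitely generated and log terminal. Thus, $R$ has these properties, and by Remark~\ref{rem:strata}, all $Y_K$ are of Fano type. By Koll\'ar's effective base point freeness~\cite[Thm.~1.1, Lemma~1.2]{Ko}, there is a bounded $l$ such that $l\kappa$ is very ample on all $Y_K$ with $|K|\le2\rho$.

\begin{construction}\label{constr:veronese}
Let $\Lambda\subseteq\Gamma$ be a saturated sublattice of rank $r$ containing $\kappa$ and all $w_j$. Set
$$
W_\Lambda\ :=\ \Spec\bigoplus_{u\in\Lambda}R_u .
$$
This variety has a $\CC^*$-action contracting it to its vertex $o$. Since $\kappa$ is ample, the torsor $\hat Y_\Lambda\to Y$ defined by $\Lambda$ is a big open subset of $W_\Lambda\times\CC^m$. It carries a nowhere vanishing top form of degree $\kappa$, locally given by
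\begin{equation}\label{eq:form}
\sigma\,dy_1\wedge\ldots\wedge dy_n\wedge\dlog z_1\wedge\ldots\wedge\dlog z_r .
\end{equation}
Here the $y_i$ are local coordinates on $Y$, the function $\sigma$ of degree $\kappa$ is the dual generator of the anticanonical sheaf, and the $z_i$ are homogeneous local units whose degrees are a fixed basis of $\Lambda$. Write this form as $\Omega_\Lambda\wedge dS_1\wedge\ldots\wedge dS_m$. Then $\Omega_\Lambda$ generates the canonical sheaf of $W_\Lambda$ and has the degree $\kappa-\sum w_j$. By~\cite{Bo}, the singularities of $W_\Lambda$ are rational, and hence they are canonical.
\end{construction}

\begin{proposition}\label{prop:estimate}
There is a bounded $a$ with the following property. Let $\Lambda$ be as above and $W=W_\Lambda$. Let $t_1,\ldots,t_k\in\cO(W)$, where $k\ge0$, be nonzero homogeneous elements whose degrees, together with $\kappa$ and the $w_j$, span $\Lambda_\QQ$. Then every divisorial valuation $v$ centered at $o$ satisfies
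$$
v(\fn_W)\ \le\ aA(v)+v(t_1)+\ldots+v(t_k).
$$
\end{proposition}

\begin{proof}
Extend $v$ to $W\times\CC^m$ by assigning to a polynomial in the $S_j$ the minimal value of its coefficients. The extension is divisorial and $G$-invariant, with the same log discrepancy. Its restriction to $\CC(Y)$ has a $G$-invariant center on $Y$. Choose a $G$-fixed point $x$ in this center.

Call a homogeneous rational function a \emph{unit at $x$} if it is regular and nonzero along the fiber of $\hat Y_\Lambda\to Y$ over $x$. Since $v\ge0$ on $\cO_{Y,x}$, the value of $v$ on a unit at $x$ depends only on its degree. This defines a linear form $\xi$ on $\Lambda$, and $v(f)\ge\xi(\deg f)$ holds for every homogeneous regular function $f$. We obtain
\begin{equation}\label{eq:xi}
\xi(w_j)\ \le\ v(S_j)\ =\ 0,\qquad\qquad \xi(\kappa)\ \le\ A(v).
\end{equation}
For the second inequality, use~\eqref{eq:form} at $x$ and note that $v(\sigma)=\xi(\kappa)$, whereas $dy_i=y_i\dlog y_i$ with $v(y_i)\ge0$.

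Choose $K$ with $|K|\le2\rho$ such that $x\in Y_K$ and the $w_j$, $j\in K$, have the same linear span as all the $w_j$. Then $e:=\dim(Y_K)$ is bounded. By Remark~\ref{rem:strata}, there are $s_0,\ldots,s_e\in\cO(W\times\CC^K)$ of degree $l\kappa$ such that $s_0$ is a unit at $x$ and the $s_i/s_0$, $i\ge1$, are local coordinates of $Y_K$ at $x$. Among the $t_i$ and the $S_j$, $j\in K$, choose $\tau_2,\ldots,\tau_r$ whose degrees complete $\kappa$ to a basis of $\Lambda_\QQ$. Define a rational function $\varphi$ on $W\times\CC^K$ by
$$
ds_0\wedge\ldots\wedge ds_e\wedge\dlog\tau_2\wedge\ldots\wedge\dlog\tau_r
\ =\ \varphi\cdot\Omega_\Lambda\wedge\bigwedge_{j\in K}dS_j .
$$
Up to sign, the left hand side equals
$$
s_0^{e+1}\,d(s_1/s_0)\wedge\ldots\wedge d(s_e/s_0)\wedge\dlog s_0\wedge\dlog\tau_2\wedge\ldots\wedge\dlog\tau_r .
$$
This expression contains a top form of $Y_K$. So it does not change if we replace the $\tau_i$ with units at $x$ of the same degrees. Therefore $\varphi$ is a unit at $x$. Its degree is $((e+1)l-1)\kappa+\sum_{j\notin K}w_j$, and~\eqref{eq:xi} yields
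$$
v(\varphi)\ =\ \xi(\deg\varphi)\ \le\ ((e+1)l-1)\,A(v).
$$
Finally, $\tau_2\cdots\tau_r\varphi$ lies in the Nash ideal of $W\times\CC^K$, which is generated by $\fn_W$. As $v(S_j)=0$ and $v(t_i)\ge0$, the assertion follows.
\end{proof}

Let $\Lambda_0$ be the smallest saturated sublattice containing $\kappa$ and all $w_j$, and set $C:=W_{\Lambda_0}$. Then $d:=\dim(C)$ is bounded and $\Cl(C)=\Gamma/\Lambda_0$. Proposition~\ref{prop:estimate} applies to $C$ with $k=0$. So, by Lemma~\ref{lem:nash}~(i), the number $\hvol(o,C)^{-1}$ is bounded. To pass from $\Lambda_0$ to $\Gamma$, we need suitable elements $t_i$. They come from the following statement.

\begin{proposition}\label{prop:classgroup}
The vector space $\Cl(C)_\QQ$ is spanned by effective Weil divisors of bounded multiplicity at $o$.
\end{proposition}

\begin{proof}
We use the following fact: for a projective birational morphism of varieties with rational singularities, the analytic Picard group of the germ along a fiber is the second integral cohomology of that fiber; see~\cite[12.1.4]{KM}.

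\emph{Step 1. Every germ of an analytic Weil divisor at $o\in C$ is linearly equivalent to an algebraic one.} Let $\tilde C\to C$ be a $\CC^*$-equivariant resolution which is an isomorphism over the smooth locus. Due to the contracting action, the Picard group of the germ along the fiber over $o$ is $H^2(\tilde C,\ZZ)$. Now, $\hat Y_{\Lambda_0}$ is open in $\tilde C\times\CC^m$. As $Y$ is simply connected with $H^2(Y,\ZZ)=\Gamma$, we have $H^2(\hat Y_{\Lambda_0},\ZZ)=\Gamma/\Lambda_0$. The kernel of the restriction of $H^2$ to $\hat Y_{\Lambda_0}$ is generated by the divisors in the complement. So $H^2(\tilde C,\ZZ)$ consists of classes of algebraic divisors, and the claim follows.

\emph{Step 2. A bounded exceptional divisor.} Compose the morphism of Theorem~\ref{thm:XZ}~(ii) with a small $\QQ$-factorialization~\cite{BCHM}. We obtain $\pi\colon C'\to C$ such that $E=\pi^{-1}(o)$ is the only exceptional prime divisor, $(C',E)$ is $\delta$-plt and $-NE$ is a $\pi$-nef Cartier divisor, big on $E$. By adjunction, there is a $\delta$-lc pair $(E,\Delta)$ with
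$$
-(K_E+\Delta)\ \sim_\QQ\ -A(\ord_E)\,E|_E,\qquad A(\ord_E)\ge1 .
$$
By~\cite[Thm.~1.1]{Ko}, after replacing $N$ with a bounded multiple, $-NE|_E$ is base point free. Its sections lift to $C'$ by Kawamata--Viehweg vanishing. Thus, the ideal $\mathfrak a:=\pi_*\cO(-NE)$, which is primary to the maximal ideal of $o$, generates $\cO(-NE)$.

By Birkar's theorem~\cite[Thm.~1.1]{Bi}, the $\delta$-lc pairs of given dimension with nef and big anti-log canonical divisor have their underlying varieties in a bounded family. Hence, there are very ample line bundles $L_1,L_2,\ldots$ on $E$ spanning $\Pic(E)_\QQ=H^2(E,\QQ)$ such that the numbers $L_1^{d-2}\cdot L_i$ are bounded. Indeed, stratify the base so that the family is flat and topologically locally trivial, and keep only the fibers with $H^1(\cO)=H^2(\cO)=0$. Sufficiently ample bundles spanning $H^2$ of one fiber then extend, with the same properties, over an \'etale neighborhood, and finitely many such neighborhoods cover the base.

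Since $K_E+dL_1$ is effective, $dL_1+E|_E$ is pseudo-effective. As $-E|_E$ is nef, we conclude that $(-E|_E)^{d-2}\cdot L_i\le(dL_1)^{d-2}\cdot L_i$ is bounded.

\emph{Step 3. Lifting.} By the fact recalled above, $L_i$ extends to an analytic line bundle near $E\subseteq C'$. By Step~1, the extension is given by an algebraic Weil divisor $P_i'$ on $C'$, which then is Cartier near $E$ and $\pi$-ample over a neighborhood of $o$. Kawamata--Viehweg vanishing gives $R^1\pi_*\cO(P_i'-E)=0$ near $o$. So sections of $L_i$ lift, and we may take $P_i'$ effective and not containing $E$. Then $P_i:=\pi_*P_i'$ satisfies
$$
\mult_o(P_i)\ \le\ e(\mathfrak a;P_i)\ =\ N^{d-1}(-E|_E)^{d-2}\cdot L_i ,
$$
where $e$ denotes the Samuel multiplicity. The right hand side is bounded.

Every divisor on $C'$ is a rational combination of the $P_i'$ plus a $\QQ$-divisor that is numerically trivial on $E$. A multiple of the latter is analytically trivial near $E$. So its pushforward is $\QQ$-Cartier at the vertex $o$ and therefore vanishes in $\Cl(C)_\QQ$. Thus, the $P_i$ span $\Cl(C)_\QQ$.
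\end{proof}

\begin{theorem}\label{thm:vol}
There is an $\varepsilon(c,\rho)>0$ such that $\hvol(o,\Spec R)\ge\varepsilon(c,\rho)$.
\end{theorem}

\begin{proof}
Let $v$ be a divisorial valuation centered at the vertex of $W:=W_\Gamma=\Spec R$. Its restriction $v'$ to $C$ is centered at the vertex of $C$, and $A(v')\le A(v)$ holds by~\eqref{eq:subfield} and~\eqref{eq:form}. Choose a basis $P_1,\ldots,P_k$ of $\Cl(C)_\QQ$ from Proposition~\ref{prop:classgroup}. Proposition~\ref{prop:estimate} for $C$ and Lemma~\ref{lem:nash}~(ii) yield $h_i\in\cO(C)$ with $\operatorname{div}(h_i)\ge P_i$ such that $v(h_i)/A(v)$ is bounded.

The pullback of $P_i\times\CC^m$ along the torsor $\hat Y_\Gamma\to\hat Y_{\Lambda_0}$ is the divisor of an element $t_i'$ of the factorial ring $R[S_1,\ldots,S_m]$. This element is homogeneous of degree $[P_i]$ with respect to $\Gamma/\Lambda_0$. It divides $h_i$, so $t_i'\in R$ and $v(t_i')\le v(h_i)$. Let $t_i$ be a $\Gamma$-homogeneous component of $t_i'$ with $v(t_i)\le v(t_i')$. The degrees of the $t_i$ span $(\Gamma/\Lambda_0)_\QQ$. By Proposition~\ref{prop:estimate} for $\Lambda=\Gamma$, the quotient $v(\fn_W)/A(v)$ is bounded. As $\dim(W)\le b(c,\rho)+\rho$, Lemma~\ref{lem:nash}~(i) gives the assertion.
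\end{proof}

\section{Smooth Fano varieties}\label{sec:fano}

We prove Theorems~\ref{thm:fano} and~\ref{thm:dupl} and verify the example of the introduction. The notation is that of the preceding section.

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
We first show that~\eqref{eq:gr} is bijective for every line bundle $L$ on $X$. Extend $L$ to a line bundle $\mathcal L$ on the family $\cX$ of smooth Fano varieties. Restricting to $X_0\times\CC$ shows $\mathcal L|_Y=L'$. In particular, $\Pic(\cX)\to\Pic(Y)$ is onto. For large $k$, let $D$ be $1/k$ times a general member of $|\mathcal L-kK_{\cX}|$. Then $(Y,D|_Y)$ is klt and canonical, $D|_Y$ is ample and $\mathcal L\equiv k(K_{\cX}+D)$. In this situation, the extension theorem of de Fernex and Hacon~\cite[Thm.~1.1]{dFH} says that all sections of $L'$ extend over a neighborhood of $0\in\CC$. So $h^0(Y,L')\le h^0(X,L)$. Consequently,
$$
\gr\cR(X)\ =\ \cR(Y)\ =\ R[S_1,\ldots,S_m].
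$$

Let $v$ be the valuation minimizing the normalized volume at the vertex of $\Spec R$. By Theorems~\ref{thm:vol} and~\ref{thm:XZ}~(i), the spectrum of $B:=\gr_vR$ belongs to a family of finite type depending only on $c$ and $\rho$. By uniqueness, $v$ is invariant under the torus $\Spec\CC[\Gamma]$. So it filters the finite-dimensional homogeneous components of $\cR(Y)$, with associated graded ring $B[S_1,\ldots,S_m]$.

The numbers of generators and relations in a minimal homogeneous presentation of $B$ are invariants of the local ring at the vertex. They are bounded in a family of finite type, say by $g$. Homogeneous generators and relations of an associated graded ring lift to generators and relations of the filtered ring. Hence, $\cR(X)$ has a homogeneous presentation with at most $m+g$ generators and $g$ relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dupl}]
Set $b:=b(c,2)=10c+4$. We may assume $m>0$. Smooth toric Fano varieties are rigid~\cite{BiBr}, so $Y$ is not toric. Thus, $R$ is not a polynomial ring, and $W=\Spec R$ is singular at its vertex $o$.

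The orbit cone of a point of $W\times\CC^m$ is generated by the degrees of the homogeneous functions not vanishing there. We use the following facts from~\cite[Chap.~3]{ADHL}, valid for any smooth Mori dream space of Picard number two. A point whose orbit cone contains an ample class is a smooth point of the total coordinate space, and the degrees just mentioned generate the class group. The two boundary rays of the nef cone are orbit cones.

All points of $\{o\}\times\CC^m$ are singular. So the cone generated by the $w_j$ contains no ample class, and all $w_j$ lie on the same side of the ample cone. Let $u$ be the primitive generator of the boundary ray of the nef cone on the other side. This ray is the orbit cone of a point $(x,0)$. The orbit cone of $(x,e_j)$ is generated by $u$ and $w_j$ and contains $\kappa$. Therefore $u,w_j$ is a basis of $\Gamma$ for every $j$. After renumbering, we have
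$$
w_j\ =\ w_1-a_ju,\qquad a_j\in\ZZ_{\ge0}.
$$

The variety $Y_1:=Y_{\{1\}}$ has dimension at most $b+1$, and its nef cone contains that of $Y$. The ray through $w_1$ is an orbit cone of its Cox ring $R[S_1]$, so $w_1$ is not ample on $Y_1$. Hence, one extremal ray of the Mori cone of $Y_1$ is positive on $u$ and non-positive on $w_1$. By the cone theorem, it contains a curve $\ell$ with $-K_{Y_1}\cdot\ell\le b+2$. Adjunction gives
$$
1\ \le\ \kappa\cdot\ell\ =\ -K_{Y_1}\cdot\ell+\sum_{j\ne1}w_j\cdot\ell\ \le\ b+2-\sum_ja_j .
$$
Thus, $K:=\{1\}\cup\{j;\ a_j>0\}$ has at most $b+2$ elements, and $\dim(Y_K)\le2b+2=20c+10$. All $S_j$ with $j\notin K$ have the degree of $S_1$. By Remark~\ref{rem:strata}, the variety $Y$ arises from $Y_K$ by duplicating this free weight.
\end{proof}

We end with the example showing that the degeneration cannot be dropped from Theorem~\ref{thm:core}, even for Fano varieties.

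\begin{example}\label{ex:needed}
The variables and degrees of~\eqref{eq:example} define a toric $\PP_3$-bundle over $\PP_2\times\PP_k$ whose nef cone is the positive orthant. The relation $f$ of~\eqref{eq:example} cuts out a $\PP_2$-subbundle $X$. The irrelevant locus has codimension at least two in the hypersurface $V(f)$, so~\eqref{eq:example} is the Cox ring of $X$. By adjunction, $-K_X=(1,1,3)$ is ample. The diagonal torus preserving $V(f)$ induces on $X$ an action of complexity two.

Suppose $\cR(X)=R'[S_1,\ldots,S_m]$. Then the derivations $\partial/\partial S_i$ define $m$ linearly independent tangent vectors at the origin. Lift any of them to a derivation $\theta$ of the polynomial ring, so that $\theta f\in\langle f\rangle$, and set $h:=zT_1\cdots T_k$. Putting $x_2=y_0=y_1=y_2=0$ and comparing the coefficients of $x_0x_1$ shows that $h$ divides $(\theta h)|_{x=y=0}$. It follows that $\theta z,\theta T_1,\ldots,\theta T_k$ vanish at the origin. Only seven variables remain, so $m\le7$ and $\dim(R')\ge k$.
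\end{example}

\end{document}
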